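# Diffeomorphic 3-Sasakian Eschenburg spaces without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $a,b,c$ be pairwise coprime positive integers. Put
$$\sigma=a+b+c,\qquad r=ab+bc+ca,\qquad v=abc,\qquad q=a^2+b^2+c^2=\sigma^2-2r .$$
Note that $\gcd(r,v)=1$. Let $E_{a,b,c}$ be the quotient of $SU(3)$ by the free circle action
$$A\mapsto \operatorname{diag}(\omega^a,\omega^b,\omega^c)\,A\,\operatorname{diag}(\omega^{-\sigma},1,1),$$
with the 3-Sasakian metric of Boyer, Galicki and Mann [BGM].

### Previous results

Theorem A of Chinburg, Escher and Ziller [CEZ] answers a question of Boyer and Galicki by showing that one manifold can carry two different 3-Sasakian structures. It has two clauses.

- **(A1)** The spaces $E_{2279,1603,384}$ and $E_{2528,939,799}$, both with $r=5143925$, are diffeomorphic but not isometric.
- **(A2)** There is no other such pair with $r\le 10^7$.

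The proof starts from Kruggel's formulas [Kr] for the Kreck–Stolz invariants. For this pair they contain trigonometric sums with thousands of terms. The denominators of these sums are bounded using traces, ramification and differents in cyclotomic fields [CEZ, Theorem 3.1]. A computer then approximates the sums and rounds them.

The later computations [Bu, GZ] also use Kruggel's results and a computer. I know of no earlier proof of (A1) by hand.

### What is new

**Theorem 1.** *Statement (A1) holds, and the diffeomorphism can be chosen to preserve the orientations of §2.*

The statement is due to [CEZ], and the proof in §§2–5 is new. Two of the three invariants agree because of the congruence $v\equiv v'\pmod{24r}$. The third is read off from six runs of Euclid's algorithm, all printed below. The proof uses no computer, numerical approximation or denominator bound, and no result of [CEZ] or [Kr].

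The method also gives a result which, to my knowledge, is new (§6).

**Theorem 2.** *There are infinitely many $r$ for which two 3-Sasakian spaces $E_{a,b,c}$ are diffeomorphic but not isometric.*

Finally, §7 proves the denominator theorem [CEZ, Theorem 3.1] at full strength in a few lines.

### What is not proved

**I do not reprove (A2), so this paper falls short of the whole of Theorem A.** That clause is the outcome of an exhaustive search. The formulas below reduce it to a finite check in exact rational arithmetic (§8). I have not run that check, and (A2) still rests on the search reported in [CEZ]. Theorem B of [CEZ], on general Eschenburg spaces, is not treated.

### Sources of the methods

Orbifold disc bundles are used to compute invariants of 7-manifolds in [Go, Gm], and formula (1) below is a form of Kruggel's formula. Evaluating generalized Dedekind sums by reciprocity and continued fractions is a known technique; see [Di, GP, LJC]. The identities of both kinds that we need are derived here.

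## 2. The invariants

We use the following published results.

**(i) The spaces** [BGM]. The manifold $E=E_{a,b,c}$ is simply connected and spin. It has $H^2=\mathbb Z u$ and $H^3=0$, and $H^4=\mathbb Z/r$ is generated by $u^2$. The Reeb fields generate the action of $SU(2)$ by right multiplication on the last two columns of $A$.

**(ii) Classification** [KS, Theorem 3.1]. A closed oriented 7-manifold with these topological properties bounds a spin manifold $X$ over which $u$ extends to a class $z$. The relative characteristic numbers
$$s_1=\frac{p_1^2}{896}-\frac{\operatorname{sign}X}{224},\qquad s_{k+1}=\frac{k^4z^4}{24}-\frac{k^2z^2p_1}{48}\quad(k=1,2)$$
are well defined in $\mathbb Q/\mathbb Z$. Two such manifolds with the same $r$ are orientation-preservingly diffeomorphic if and only if $s_1,s_2,s_3$ agree.

**(iii) The orbifold index theorem** [Ka]. For a root of unity $\zeta$, write $[m]=2-\zeta^m-\zeta^{-m}$. Define
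$$T_a=\sum_{j=1}^{a-1}\cot^2\frac{\pi jb}{a}\cot^2\frac{\pi jc}{a},\qquad S_a=\sum_{j=1}^{a-1}\csc^2\frac{\pi jb}{a}\csc^2\frac{\pi jc}{a},$$
$$D_k(a)=\frac1{2a}\sum_{\zeta^a=1,\ \zeta\ne1}\frac{[k]}{[b][c]}.$$
Consider a closed spin 8-orbifold with isolated singularities and a line orbibundle $\lambda$. Its signature and twisted Dirac indices are the usual integrals plus one term for each singular point.

Suppose the local group $\{\zeta:\zeta^a=1\}$ acts through $SU(4)\subset Spin(8)$ with weights $(b,c,-b,-c)$, and with weight 1 on $\lambda$. Then the term for the signature is $T_a/a$. The term for the Dirac operator twisted by $\lambda^k$ is
$$\frac1a\sum_{\zeta\neq1}\frac{\zeta^k}{[b][c]}=\frac{S_a}{16a}-D_k(a).$$

Below, $\sum_{\rm cyc}$ denotes the sum over cyclic permutations of $(a,b,c)$.

**Proposition 3.** *With a suitable orientation of $E$,*
$$\begin{aligned}224\,s_1&\equiv \frac{q^2}{rv}-1+\sum_{\rm cyc}\frac{T_a+14S_a}{a}&&\pmod{224},\\ s_{k+1}&\equiv\frac{k^2(k^2-q)}{24rv}-\sum_{\rm cyc}D_k(a)&&\pmod 1.\end{aligned}\tag{1}$$

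*Proof.* Let
$$W=\Big\{(e,f)\in\mathbb C^3\times\mathbb C^3:\ |e|=1,\ |f|\le1,\ \sum e_if_i=0\Big\}\Big/S^1,$$
where the circle has weights $(a,b,c,-a,-b,-c)$. Taking the second column of $A$ and the conjugate of the third identifies $E$ with $\partial W$.

Let $\lambda$ be the line orbibundle of weight 1. The class $z=c_1(\lambda)$ restricts to a generator of $H^2(E)$, since $SU(3)$ is 2-connected.

The orbifold $W$ is the disc bundle of a complex plane bundle $\xi$ over the weighted projective plane $P=\mathbb P(a,b,c)$. With $V=\lambda^a\oplus\lambda^b\oplus\lambda^c$, we have
$$TP\oplus\mathbb C=V,\qquad \xi\oplus\mathbb C=\bar V,\qquad \int_Pz^2=\frac1v .$$
Thus $TW$ has trivial determinant. This gives an $SU(4)$-structure, hence an orientation and a spin structure. Moreover $p_1=2qz^2$, and $\xi$ has Euler class $rz^2$. The Thom isomorphism now gives
$$\operatorname{sign}W=1,\qquad z^4=\frac1{rv}.$$

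A point has nontrivial isotropy only if $e$ lies on a coordinate axis and $f=0$. On the first axis the group has order $a$ and tangent weights $(b,c,-b,-c)$. The other two axes are similar.

Apply (iii) to $W\cup_E(-X)$. The signature and the characteristic numbers in (ii) are additive, since $H^3(E;\mathbb Q)=H^4(E;\mathbb Q)=0$. In degree 8,
$$\hat A+\frac{L}{224}=\frac{p_1^2}{896},\qquad \hat A\,(e^{kz}-1)=\frac{k^4z^4}{24}-\frac{k^2z^2p_1}{48}.$$
Integrality of the Dirac indices gives (1). ∎

## 3. A congruence takes care of $s_2$ and $s_3$

**Lemma 4.** *If $b\beta\equiv c\gamma\equiv1\pmod a$, then*
$$D_k(a)\equiv\frac{k^2\beta^2\gamma^2(a-1)}{24a}\Big(a+2-k^2-b^2(\beta^2-1)-c^2(\gamma^2-1)\Big)\pmod1.\tag2$$

*Proof.* Put $y=[1]$. The Chebyshev recursion gives $[n]=yP_n(y)$, where
$$P_n(y)=n^2-\tfrac1{12}n^2(n^2-1)y+\cdots\in\mathbb Z[y].$$
Since $y=[\beta b]=[b]P_\beta([b])$, and likewise for $c$,
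$$\frac{[k]}{[b][c]}=\frac{P_k(y)\,P_\beta(yP_b(y))\,P_\gamma(yP_c(y))}{y}=\frac{k^2\beta^2\gamma^2}{y}+G(y).$$
Here $G\in\mathbb Z[y]$, and
$$G(0)=-\tfrac1{12}k^2\beta^2\gamma^2\big(k^2-1+b^2(\beta^2-1)+c^2(\gamma^2-1)\big).$$

Now sum over $\zeta\ne1$. We have $\sum 1/y=(a^2-1)/12$. For $m\ge1$ we have $\sum y^m\in2a\mathbb Z$, because $y^m$ is a symmetric Laurent polynomial in $\zeta$ that has even constant term and vanishes at $\zeta=1$. Dividing by $2a$ gives (2). ∎

**Proposition 5.** *If two triples satisfy $\sigma=\sigma'$, $r=r'$ and $v\equiv v'\pmod{24r}$, then they have the same $s_2$ and the same $s_3$.*

*Proof.* It suffices to compare the invariants modulo the local ring $\mathbb Z_{(\ell)}$, for each prime $\ell$.

If $\ell\nmid a$, then $D_k(a)\in\mathbb Z_{(\ell)}$. Indeed, $[b]$ and $[c]$ divide $a^2$ in $\mathbb Z[\zeta]$, and for odd $a$ the terms occur in equal pairs. Hence
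$$s_{k+1}\equiv\frac{k^2(k^2-q)}{24rv}\qquad\text{if }\ell\nmid v.\tag3$$

Suppose $\ell\mid a$. Then $b,c,r$ are units of $\mathbb Z_{(\ell)}$, and $b^2\equiv c^2\equiv1$ modulo $24\mathbb Z_{(\ell)}$. Choose $\beta,\gamma$ inverse to $b,c$ modulo $a\ell^3$. We may then replace them by $1/b,1/c$ in (2), which gives
$$D_k(a)\equiv\frac{k^2(a-1)(a+b^2+c^2-k^2)}{24ab^2c^2}\equiv\frac{k^2(k^2-q+2a^2)}{24ab^2c^2}-\frac{k^2(k^2-1)}{24}.$$
Insert this in (1). Since $r-bc=a(b+c)$, the factor $a$ in the denominator cancels. We may then replace $b^2c^2$ by 1, and obtain
$$s_{k+1}\equiv\frac{k^2}{24}\left(\frac{(q-k^2)(\sigma-a)}{r}-2a+k^2-1\right)\qquad\text{if }\ell\mid a.\tag4$$

Now compare the two triples, noting that $q=q'$.

- If $\ell\nmid vv'$, the values (3) agree because $24r\mid v'-v$.
- If $\ell\ge5$ divides $vv'$, then $\ell\nmid24r$. Both invariants vanish by (3) or (4).
- If $\ell\in\{2,3\}$ divides $vv'$, it divides both $v$ and $v'$. Say it divides $a$ and $a'$. The monic cubics with roots $a,b,c$ and $a',b',c'$ differ by a constant, so
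$$v'-v=(a'-a)(a'-b)(a'-c).\tag5$$
The last two factors are units. Thus $a'-a\in24\mathbb Z_{(\ell)}$, and the values (4) agree. ∎

## 4. Euclid's algorithm takes care of $s_1$

Choose $h$ with $bh\equiv\pm c\pmod a$. A *chain* for $(a,h)$ is a list of integers $n_1,\dots,n_N$ such that the sequence
$$x_0=a,\qquad x_1=h,\qquad x_{i+1}=x_{i-1}-n_ix_i$$
ends with $x_N=1$ and $x_{N+1}=0$. Euclid's algorithm supplies one, but we do not require the $n_i$ to be positive.

Put
$$y_0=0,\qquad y_1=1,\qquad y_{i+1}=y_{i-1}+n_iy_i .$$
By induction $x_iy_{i+1}+x_{i+1}y_i=a$, so $y_{N+1}=a$. With $n_0=n_{N+1}=0$, define
$$m_i=x_iy_i,\qquad w_i=\frac{n_i^3+5n_i}{3}+n_{i-1}+n_{i+1},$$
$$K_a=\sum_{i=1}^Nm_iw_i,\qquad F_a=\frac{h^2+y_N^2+2}{a}.$$

**Proposition 6.** *For any choice of chains,*
$$224\,s_1\equiv\Phi:=\frac{q^2}{rv}+\sigma+2+\sum_{\rm cyc}(K_a-F_a)\pmod{224}.\tag6$$

*Proof.* For generic real $X,Y$, put
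$$L_i=x_iX+(-1)^iy_iY,\qquad g_i(\theta)=\cot(x_i\theta-L_i).$$
Then $L_{i+1}=L_{i-1}-n_iL_i$.

Consider $\cot\theta\cdot g_i(\theta)g_{i+1}(\theta)$ on $\mathbb C/\pi\mathbb Z$. Let $\rho_i$ and $\rho_i'$ be the sums of its residues at the poles of $g_i$ and of $g_{i+1}$, respectively. The residue theorem gives
$$\rho_i+\rho_i'+\cot L_i\cot L_{i+1}=-\operatorname{sgn}(x_ix_{i+1}).$$
At a pole of $g_i$ we have $g_{i-1}=g_{i+1}$, so $\rho'_{i-1}=\rho_i$. Also $\rho_N'=0$, since $g_{N+1}$ is constant. The alternating sum therefore telescopes to
$$\rho_0=\frac1a\sum_{j=0}^{a-1}\cot\Big(X+\frac{\pi j}a\Big)\cot\Big(Y+\frac{\pi jh}a\Big)=\text{const}+\sum_{i=0}^N(-1)^{i+1}\cot L_i\cot L_{i+1}.$$

Multiply by 45, take the homogeneous part of degree 2 in $(X,Y)$, and compare coefficients of $XY$. The degree 2 part of $45\cot U\cot V$ is
$$5UV-U^3/V-V^3/U.$$
On the left, the term $j=0$ contributes $5/a$. The other terms contribute $45S_a/a$, as the substitution $j\mapsto bj$ shows. On the right there are three kinds of term.

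1. The products contribute $5\sum_{i=0}^N d_i$, where $d_i=x_iy_{i+1}-x_{i+1}y_i$. Since $d_0=d_N=a$ and $d_{i-1}+d_i=2n_im_i$, this equals $5a+5\sum n_im_i$.

2. The terms with denominator $L_0=aX$ or $L_{N+1}=(-1)^{N+1}aY$ contribute $-3(h^2+y_N^2)/a$.

3. For $1\le i\le N$, the terms with denominator $L_i$ combine to
$$(-1)^{i-1}\frac{L_{i-1}^3-L_{i+1}^3}{L_i}=(-1)^{i-1}\frac{n_i}{2}\big(3L_{i-1}^2+3L_{i+1}^2-n_i^2L_i^2\big).$$
This contributes $n_i(3m_{i-1}+3m_{i+1}+n_i^2m_i)$.

Since $m_0=m_{N+1}=0$, adding these gives
$$45S_a+5=5a^2+3aK_a-3(h^2+y_N^2).$$
From $\cot^2=\csc^2-1$ we get $T_a=S_a-\frac23(a^2-1)+a-1$. Hence
$$\frac{T_a+14S_a}{a}=K_a+a+1-F_a,$$
and (1) becomes (6). ∎

## 5. Proof of Theorem 1

### The spaces are diffeomorphic

The triples $(2279,1603,384)$ and $(2528,939,799)$ each have pairwise coprime entries. Both have
$$\sigma=4266,\qquad r=5143925,\qquad q=7910906.$$
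Their products are $v=1402843008$ and $v'=1896659808=v+96r$. By Proposition 5, they have the same $s_2$ and $s_3$.

For $s_1$, the values of $h$ come from these congruences:
$$\begin{aligned}384\cdot1114&\equiv1603\pmod{2279},&799\cdot789&\equiv939\pmod{2528},\\384\cdot486&\equiv2279\pmod{1603},&799\cdot340&\equiv-2528\pmod{939},\\2279\cdot187&\equiv-1603\pmod{384},\quad&2528\cdot249&\equiv-939\pmod{799}.\end{aligned}$$
Euclid's algorithm gives the table below. In each row the last $m_i$ equals $y_N$.

| $(a,h)$ | $n_i$ | $m_i$ | $w_i$ | $K_a$ | $F_a$ |
|---|---|---|---|---|---|
| (2279, 1114) | 2, 21, 1, 5, 2, 1, 2 | 1114, 102, 1849, 360, 804, 1162, 849 | 27, 3125, 28, 53, 12, 6, 7 | 442243 | $860+\frac{1859}{2279}$ |
| (1603, 486) | 3, 3, 2, 1, 5, 2, 1, 2 | 486, 435, 510, 989, 264, 564, 818, 597 | 17, 19, 10, 9, 53, 12, 6, 7 | 60375 | $369+\frac{1100}{1603}$ |
| (384, 187) | 2, 18, 1, 2, 3 | 187, 20, 259, 117, 115 | 24, 1977, 22, 10, 16 | 52736 | $125+\frac{196}{384}$ |
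| (2528, 789) | 3, 4, 1, 9, 16 | 789, 483, 1885, 256, 157 | 18, 32, 15, 275, 1401 | 348290 | $256+\frac{4}{2528}$ |
| (939, 340) | 2, 1, 3, 5, 16 | 340, 518, 243, 176, 58 | 7, 7, 20, 69, 1397 | 104036 | $126+\frac{652}{939}$ |
| (799, 249) | 3, 4, 1, 3, 1, 2, 1, 2 | 249, 156, 533, 176, 488, 231, 430, 292 | 18, 32, 9, 16, 7, 8, 6, 7 | 26975 | $184+\frac{251}{799}$ |

Adding the first three rows, and then the last three, gives
$$\sum K=555354,\qquad \sum F=1356+\frac{17309204}{v},$$
$$\sum K'=479301,\qquad \sum F'=567+\frac{19119572}{v'}.$$
Moreover,
$$q^2=62582433740836=17309204\,r-18858\,v=19119572\,r-18858\,v'.$$
Therefore
$$\Phi=558266-\frac{18858}{r},\qquad \Phi'=483002-\frac{18858}{r}.$$
The difference is $75264=224\cdot336$. So $s_1$ agrees as well, and the spaces are diffeomorphic by (ii).

As a check, the common value is $s_1=37291099/144029900$. This matches the machine value in [CEZ] up to the sign due to orientation.

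### The spaces are not isometric

The metric determines the $SU(2)$-action up to an automorphism of $SU(2)$, by the following standard argument. The cone over a complete manifold is flat or has irreducible holonomy [Ga]. The hyperkähler cone over $E$ is not flat, because $E$ is simply connected and is not a sphere. By Berger's classification its holonomy is $Sp(2)$, so its parallel 2-forms are spanned by the three Kähler forms. Contracting these with the radial field recovers the Lie algebra of Reeb fields.

Suppose $g\in SU(2)$ fixes a point of $E$. Then
$$\operatorname{diag}(\omega^a,\omega^b,\omega^c)\,B=Bg$$
for some $\omega$ and some $3\times2$ matrix $B$ with orthonormal columns. The eigenvalues of $g$ are therefore two of the three diagonal entries, and their product is 1. So the order of $g$ divides $a+b$, $a+c$ or $b+c$.

Each of these three orders occurs. For $a+b$, take the first two coordinate vectors as the columns of $B$, and take $\omega$ of order $a+b$.

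The largest order, $\sigma-\min(a,b,c)$, is thus an isometry invariant. It equals $3882$ for the first space and $3467$ for the second. ∎

## 6. Proof of Theorem 2

### A family through the pair

Put
$$A=576t^2+2464t+2528,\qquad B=(t+1)(55t+83),\qquad C=(t+5)(13t+37),$$
and define
$$\begin{aligned}a&=A-3B=411t^2+2050t+2279,& a'&=A,\\ b&=A-5C=511t^2+1954t+1603,& b'&=b-8B=71t^2+850t+939,\\ c&=A-8B-8C=32t^2+544t+384,\quad& c'&=a-8C=307t^2+1234t+799.\end{aligned}$$
At $t=0$ this is the pair of Theorem 1. Expanding gives
$$\sigma=\sigma',\qquad r=r'=335BC,\qquad v'-v=120BC(B+C)=24r\,\frac{B+C}{67}.\tag7$$
In each triple the discriminants are $16\cdot28489$, $16\cdot33849$ and $1024\cdot241$, and none of these is a square. The three entries are thus irreducible. As no two are proportional, they are pairwise coprime in $\mathbb Q[t]$.

Let $R=\mathbb Z+t\mathbb Q[t]$. Any finite set of elements of $R$ takes integer values at all multiples of some positive integer. Note that $(B+C)/67\in R$, because $B(0)+C(0)=268=4\cdot67$.

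### Chains over $R$

Suppose $f,g\in R$ are coprime in $\mathbb Q[t]$ and have coprime constant terms. We claim that steps $(f,g)\mapsto(g,f-ng)$, with $n\in R$, lead to $(1,0)$.

The step $n=0$ swaps the entries. While both entries are nonzero, we can lower the degree of one of them as follows.

- If the degrees differ, cancel the higher leading term using some $n\in t\mathbb Q[t]$.
- If they agree, run Euclid's algorithm with integer quotients on the two rational leading coefficients.

We thus reach a pair $(d,0)$. Since $d$ divides $f$ and $g$ in $R$, it is $\pm1$. The steps $n=0,1,-1$ take $(-1,0)$ to $(1,0)$. This proves the claim, and shows that $fR+gR=R$.

In particular, $b$ and $c$ are invertible modulo $aR$. So there is $h\in R$ with $bh\equiv c\pmod{aR}$, and $(a,h)$ has a chain over $R$. Choose such chains for all six entries. Then (6) defines rational functions $\Phi(t)$ and $\Phi'(t)$.

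### The difference $\Phi-\Phi'$ is a polynomial

By induction $x_i\equiv(-1)^{i-1}hy_i\pmod a$, so $hy_N\equiv\pm1$. In $\mathbb Q[t]/(a)$ we therefore have
$$h^2+y_N^2+2=\frac{c^2}{b^2}+\frac{b^2}{c^2}+2=\frac{q^2}{rbc}.$$
Thus $q^2/(rv)-F_a$ is regular at the zeros of $a$. The same argument applies to the other five entries.

The only remaining possible poles of $\Phi-\Phi'$ are the zeros of $r$. There $vv'\neq0$, and by (7)
$$\frac{q^2}{rv}-\frac{q^2}{rv'}=\frac{24q^2(B+C)}{67vv'}$$
is regular. Hence $\Phi-\Phi'\in\mathbb Q[t]$.

### Specialization

At $t=0$ our chains become integer chains for the pair of Theorem 1. By that theorem and Proposition 6, $\Phi(0)-\Phi'(0)\in224\mathbb Z$. So $(\Phi-\Phi')/224\in R$.

For all positive multiples $t$ of a suitable integer, the following now hold.

- Each triple is positive, and is pairwise coprime by the Bézout identities in $R$.
- The six chains become integer chains.
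- We have $24r\mid v'-v$ and $\Phi\equiv\Phi'\pmod{224}$.

By Propositions 5 and 6 and (ii), the two spaces are diffeomorphic.

Since $v\ne v'$, identity (5) shows that the triples have no entry in common. Their values of $\sigma-\min$ therefore differ, so the spaces are not isometric. Finally, $r\to\infty$ as $t\to\infty$. ∎

## 7. The denominator theorem

The following is Theorem 3.1 of [CEZ], where it is stated for $k=0,1,2$. It was not needed above.

**Theorem 7.** *Let $p>0$ be coprime to $p_1,\dots,p_4$, and let $k\in\mathbb Z$. Then*
$$\sum_{j=1}^{p-1}\prod_{\nu=1}^4\cot\frac{\pi jp_\nu}{p}\qquad\text{and}\qquad\sum_{j=1}^{p-1}\cos\frac{2\pi jk}{p}\prod_{\nu=1}^4\csc\frac{\pi jp_\nu}{p}$$
*lie in $\frac1{45}\mathbb Z$. If $\sum p_\nu$ is even, replacing the cosine by $e^{2\pi ijk/p}$ does not change the second sum.*

*Proof.* The substitution $j\mapsto p-j$ proves the last assertion. It also shows that the second sum vanishes when $\sum p_\nu$ is odd.

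Put
$$\zeta=e^{2\pi ij/p},\qquad u=\frac2{1-\zeta}=1+i\cot\frac{\pi j}p,\qquad u_\nu=\frac2{1-\zeta^{p_\nu}}.$$
Odd powers of $\cot(\pi j/p)$ sum to zero, and classically
$$\sum_j\cot^2\frac{\pi j}p=\frac{(p-1)(p-2)}3,\qquad\sum_j\cot^4\frac{\pi j}p=\frac{(p-1)(p-2)(p^2+3p-13)}{45}.$$
Hence $\sum_ju^m\in\frac1{45}\mathbb Z$ for $0\le m\le4$.

Since $p_\nu$ is invertible modulo $p$, the ratio $u_\nu/u$ is a geometric sum. It is thus an integer polynomial in $\zeta$ whose coefficients do not depend on $j$. So a product of $m\le4$ of the $u_\nu$ with a power of $\zeta$ has the form $u^mg(\zeta)$, with $g$ an integer polynomial.

Expand $g$ in powers of $1-\zeta=2/u$. The product becomes an integer combination of $u,\dots,u^m$ and powers of $\zeta$, so its sum over $j$ lies in $\frac1{45}\mathbb Z$.

It remains to note that $\prod\cot=\prod(u_\nu-1)$, and that $\prod\csc=\zeta^{(\sum p_\nu)/2}\prod u_\nu$ when $\sum p_\nu$ is even. ∎

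## 8. What remains of Theorem A

The triples $a\ge b\ge c$ with a given $r$ come from the factorizations
$$(a+c)(b+c)=r+c^2,\qquad c\le\sqrt{r/3}.$$
For each triple, formulas (1), (2) and (6) give $s_1,s_2,s_3$ exactly in $O(\log r)$ arithmetic operations.

By (ii), clause (A2) follows if, for $r\le10^7$, the only two triples with the same $r$ and the same $\pm(s_1,s_2,s_3)$ are those of Theorem 1. This check needs no trigonometric sums and no rounding. It is still an exhaustive search, which I have neither eliminated nor repeated. Theorem 2 shows that uniqueness fails once the bound on $r$ is removed.
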